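\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\K{{\mathcal K}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\eps{\varepsilon}
\def\bra{\langle}
\def\ket{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{propo}{Proposition}
\newenvironment{demo}{\par\noindent{\bf Proof:}}{\hfill\P\par\medskip}
\newenvironment{rem}{\smallbreak\noindent{\bf Remark }\small}{\par\smallbreak}
\newenvironment{ex}{\smallbreak\noindent{\bf Example }\small}{\par\smallbreak}

\begin{document}
\title{Algebraic backgrounds and time slices: a reconstruction theorem for Lorentzian manifolds}
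\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Lorentzian counterpart of Connes' reconstruction theorem. A commutative algebra acting on an indefinite inner product space, together with a Dirac operator, comes from a time-oriented Lorentzian manifold if and only if six conditions hold. These involve no Wick rotation, no auxiliary elliptic operator, no spectral asymptotics and no compactness. Following Besnard, we keep the bimodule of 1-forms fixed, and we measure smoothness with all the Dirac operators compatible with it. Self-adjointness is replaced by a local form of the time-slice property of Quantum Field Theory. When this property holds globally, we obtain exactly the globally hyperbolic spacetimes. With a chirality, a real structure and minimal multiplicity, we obtain the Lorentzian spin manifolds of even dimension. An example shows that Krein self-adjointness cannot be substituted for the time-slice property.
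\end{abstract}
\tableofcontents

\section{Introduction}
Noncommutative Geometry draws much of its legitimacy from the fact that it gives back ordinary geometry when the algebra is commutative. For topological spaces this is the Gelfand-Naimark theorem. For closed oriented Riemannian manifolds it is the reconstruction theorem, conjectured by Connes in \cite{C96} and proved by him in \cite{C13} for a slightly stronger form of his axioms. Physical spacetime, however, is neither Riemannian nor compact. The search for a Lorentzian reconstruction theorem goes back to the early days of Lorentzian Noncommutative Geometry (\cite{Str}, \cite{PV}), and to our knowledge the problem has remained open.

Several definitions of Lorentzian spectral triples are available. In \cite{Str}, \cite{PS} and \cite{FE} the Dirac operator $D$ is self-adjoint on a Krein space. One chooses a fundamental symmetry and imposes the analytic conditions on the elliptic operator $\frac12(DD^*+D^*D)$. In \cite{DPR} an ordinary spectral triple is produced by Wick rotation. In \cite{Haw}, \cite{KP} and \cite{vdD} one starts instead with a family of Riemannian triples, one for each instant. The known way to recover a manifold in these settings is to impose Connes' axioms on the auxiliary Riemannian triples, which requires a compact spacetime or compact slices. Closest to the present work is the proposal of Paschke and Verch \cite{PV} to put advanced and retarded fundamental solutions among the axioms, with the aim of characterizing globally hyperbolic spacetimes.

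The difficulty is that an elliptic self-adjoint operator does two jobs in Connes' theorem, and a hyperbolic one does neither. First, it tells which spinors are smooth: they are the elements of $\bigcap_k{\rm Dom}(D^k)$. In Lorentz signature even the solutions of $D\psi=0$ can be discontinuous. Second, its spectral theory allows one to integrate derivations of the algebra to flows, from which the charts are built. A Krein self-adjoint operator has no comparable spectral theory.

For the first job we use the main idea of Besnard's paper \cite{Bes}. He argues that the differentiable structure belongs to an \emph{algebraic background}, in which the bimodule $\Omega^1$ of 1-forms is fixed and the Dirac operator is not. The operators compatible with $\Omega^1$ form a \emph{configuration space}. On a given manifold he shows that its regular elements are moving frames up to terms of order zero. Reconstruction is not attempted in \cite{Bes}, but this idea supplies what it needs: although no single Dirac operator is elliptic, the configuration space is an elliptic system. We thus ask the space of spinors to be complete with respect to the whole configuration space.

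For the second job we use the \emph{time-slice property} of Quantum Field Theory (\cite{Dim}, \cite{BFV}). It says that every test spinor is equal, modulo the range of $D$, to one supported in any prescribed interval of time. This condition involves no estimate.

We prove that these two requirements, together with four conditions of finiteness and algebraic type, characterize Dirac operators on time-oriented Lorentzian manifolds (theorem \ref{main}). The time-slice property is only needed locally for this. It holds globally exactly when the manifold is globally hyperbolic (theorem \ref{gh}). In particular we obtain an intrinsic characterization of the canonical backgrounds of \cite{Bes} in Lorentz signature (corollary \ref{spin}). There was no agreed list of Lorentzian axioms, so choosing one is part of the problem. Ours is necessary as well as sufficient.

The plan of building charts from flows is that of Connes \cite{C13}. The new step is the way we obtain the flows. If $t$ is a time function and $G$ the retarded Green operator of a suitable multiple of $D^2$, we show that $\lambda^2e^{-\lambda t}Ge^{\lambda t}$ is a mollifier in the sense of Friedrichs \cite{Fri}. The energy inequality gains only one derivative, but $G$ occurs twice in a commutator, and this is just enough. The argument uses only integration by parts, so it works before the space is known to be a manifold.

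Section 2 contains the axioms and the statements. In section 3 we extract a moving frame from the background. Section 4 deals with retarded solutions and the mollifiers, and section 5 with flows and charts. Global hyperbolicity is treated in section 6, where the proofs of both theorems are completed. In section 7 we discuss spin structures, a variant of the axioms, and counter-examples. Routine verifications are set in small type.

\section{Commutative backgrounds of Lorentz type}
\subsection{General notations}
We fix an integer $n\ge 2$. Lorentzian metrics have signature $(+,-,\ldots,-)$, which is called anti-Lorentzian in \cite{Bes}. Manifolds are second countable and have no boundary. The letters $C,C_k$ denote constants which may change from line to line.

We let $\A$ be a commutative complex pre-$C^*$-algebra with separable completion $C_0(X)$. We suppose that it has local units: for each $a\in\A$ there is $b\in\A$ with $ba=a$. The elements of $\A$ are thus compactly supported functions on the locally compact, second countable space $X$. We write $\hat\A$ for the algebra of continuous functions $f$ such that $f\A\subset\A$.

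The next definition is that of \cite{Bes}, except that we do not adjoin a unit, we require no boundedness, and we postpone the chirality and real structure to section \ref{secspin}.

\begin{definition} A \emph{background} is a tuple $\B=(\A,\K,(.,.),\Omega^1)$, where $\K$ is an $\A$-module, $(.,.)$ is a non-degenerate hermitian form on $\K$ such that $(a\psi,\phi)=(\psi,\bar a\phi)$, and $\Omega^1$ is an $\A$-bimodule of operators on $\K$.
\begin{enumerate}
\item The \emph{configuration space} $\D_\B$ is the space of symmetric operators $D':\K\to\K$ such that $[D',a]\in\Omega^1$ for all $a\in\A$.
\item An element $D\in\D_\B$ is \emph{regular} if the operators $a[D,b]$, $a,b\in\A$, span $\Omega^1$.
\end{enumerate}
\end{definition}

Forms are antilinear in the first variable, and $T^\times$ is the adjoint of $T$ for $(.,.)$. Once a regular $D$ is fixed, we write
$$\gamma(a)=i[D,a].$$

\subsection{Motivating example: the background of a spacetime}
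\begin{definition}\label{defst} A \emph{Dirac spacetime} consists of:
\begin{enumerate}
\item a time-oriented Lorentzian $n$-manifold $(X,g)$,
\item a complex vector bundle $S$ of constant positive rank, with a non-degenerate hermitian form $H$,
\item a bundle map $\rho:T^*X\to\End(S)$ with $H$-self-adjoint values, such that $\rho(\xi)^2=g(\xi,\xi)$, and such that $H(.,\rho(\xi).)$ is positive definite when $\xi$ is future timelike,
\item a first-order differential operator $D$ on $S$ with $i[D,a]=\rho(da)$, symmetric for $(\psi,\phi)=\int_XH(\psi,\phi){\rm vol}_g$.
\end{enumerate}
Its \emph{canonical background} has $\A=C_c^\infty(X)$, $\K=\Gamma_c^\infty(S)$ and $\Omega^1=\rho(\Gamma_c^\infty(T^*X\otimes\CC))$.
\end{definition}

The basic example is the spinor bundle of a space and time oriented spin manifold, with its spinor metric and Dirac operator. One may also twist by a hermitian bundle with connection and add a symmetric potential. In all cases $D$ is regular.

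\subsection{The axioms}\label{secax}
Let $\B$ be a background and $D$ a regular element of $\D_\B$.

\begin{description}
\item[A1 (Finiteness).] There are matrices $e=e^\dagger=e^2$ and $h=h^\dagger=ehe$ in $M_l(\hat\A)$, with $e$ of constant rank $r>0$, and a positive Radon measure $\mu$ with support $X$, such that
$$\K=e\A^l,\qquad(\psi,\phi)=\int_XH(\psi,\phi)\,d\mu,\qquad H(\psi,\phi):=\psi^\dagger h\phi.$$
\end{description}

The elements of $\K$ are then sections of the continuous bundle $S$ with fibres $S_x=e(x)\CC^l$. We put $\bra\psi,\phi\ket=\int\psi^\dagger\phi\,d\mu$, with norm $\|.\|$. For $Y\subset X$, we write $\A_Y$ and $\K_Y$ for the elements whose support is contained in $Y$.

An operator $T$ on $\K$ which commutes with $\A$ is called a \emph{centralizing field}. It is the multiplication by an element of $eM_l(\hat\A)e$. Indeed, if $e_i$ is the $i$-th column of $e$, the quotients $T(ae_i)/a$ do not depend on $a\in\A$ where they are defined, and they give the columns of this matrix.

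\begin{description}
\item[A2 (Order one).] Every $\omega\in\Omega^1$ is a centralizing field, and $\omega^2\in\A$.
\item[A3 (Dimension and signature).] For every $x$, the space $\Omega^1_x=\{\omega(x)\,|\,\omega\in\Omega^1\}$ has dimension $n$, and contains an element $\beta$ such that $H_x(.,\beta.)$ is positive definite.
\item[A4 (Rigidity).] If $\sum_ia_i[D,b_i]=0$, with $a_i,b_i\in\A$, then $\sum_ia_i[D',b_i]=0$ for all $D'\in\D_\B$.
\item[A5 (Completeness).] For every compact $Q\subset X$, the space $\K_Q$ is sequentially complete for the seminorms $\|D_1\cdots D_k\psi\|$, where $k\ge0$ and $D_1,\ldots,D_k\in\D_\B$.
\end{description}

The last axiom needs a definition.

\begin{definition} Let $U\subset X$ be open. A function $t:U\to\RR$ is a \emph{time function} if, near each $x\in U$, it coincides with a real $a\in\A$ such that $H_x(.,\gamma(a).)$ is positive definite. The pair $(U,t)$ has the \emph{time-slice property} if for every non-empty open interval $I\subset\RR$,
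\begin{equation}\label{ts}
\K_U=D\K_U+\K_{t^{-1}(I)}.
\end{equation}
\end{definition}

\begin{description}
\item[A6 (Causality).] The space $X$ is covered by open sets $U$ carrying a time function with the time-slice property.
\end{description}

\begin{rem} A1 is Connes' finiteness and absolute continuity axiom, with an arbitrary measure in place of the Dixmier trace. The second half of A2 is the ``Dirac type'' condition of \cite{Cac}. The second half of A3 is a pointwise version of the existence of a time-orientation form (\cite{BB}, \cite{Bes}). A4 says that $D$ sees every direction which is seen by the configuration space. Finally, A5 and A6 replace the requirement that $\K$ be the smooth domain of a self-adjoint operator. The norm $\|.\|$ only matters on compact sets, where all continuous positive metrics on $S$ are equivalent.
\end{rem}

\subsection{The reconstruction theorems}
\begin{theorem}\label{main} Let $\B$ be a background and $D\in\D_\B$ be regular. Then A1--A6 hold iff $\B$ is the canonical background of a Dirac spacetime whose operator is $D$. The underlying manifold is $X$, and its smooth structure, metric and time-orientation are uniquely determined.
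\end{theorem}

On a Dirac spacetime the time functions are the smooth functions with future timelike differential. Such a function $t$ is called \emph{Cauchy} if $t^{-1}(s)$ is a Cauchy hypersurface for every $s\in\RR$.

\begin{theorem}\label{gh} Let $\B$ be a background and $D\in\D_\B$ be regular. The following are equivalent.
\begin{enumerate}
\item A1--A5 hold, and $(X,t)$ has the time-slice property for some time function $t$.
\item $\B$ is the canonical background of a globally hyperbolic Dirac spacetime whose operator is $D$.
\end{enumerate}
In this case, the time functions on $X$ with the time-slice property are exactly the Cauchy ones.
\end{theorem}

We assume A1--A5 in section 3, and A1--A6 in sections 4 and 5.

\section{Moving frames}
\subsection{Smooth functional calculus}
For Riemannian triples the next lemma is deduced from the regularity axiom (\cite{RV}, \cite{C13}). Here it comes from completeness.

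\begin{lemma}\label{calc}
\begin{enumerate}
\item Let $f=(f^1,\ldots,f^k)$ be real elements of $\A$, and let $F\in C^\infty(\RR^k)$ have partial derivatives $F_j$. Then $F(f)\in\hat\A$, and $[D',F(f)]=\sum_jF_j(f)[D',f^j]$ for all $D'\in\D_\B$.
\item If $Q$ is compact and $O\supset Q$ is open, there is $b\in\A_O$ with $0\le b\le1$ and $b=1$ near $Q$. A function belongs to $\hat\A$ iff it locally coincides with elements of $\A$. It belongs to $\A$ iff in addition it has compact support.
\item Derivations of $\A$, the map $\gamma$, and the elements of $\D_\B$ do not increase supports.
\end{enumerate}
\end{lemma}
\begin{demo}{\small
The commutator formula holds for a polynomial $P$ by A2. By induction on $p$,
$$D_1\cdots D_p(P(f)\psi)=\sum_{|\alpha|\le p}P^{(\alpha)}(f)\psi_\alpha,$$
where the $\psi_\alpha\in\K$ do not depend on $P$. Let polynomials $P_\nu$ tend to $F$ with all derivatives, uniformly on compact sets. Then $P_\nu(f)\psi$ is a Cauchy sequence in $\K_{\supp\psi}$. By A5 its limit $F(f)\psi$ lies in $\K$, and the commutator formula passes to the limit. Applying this to the columns of $ae$ and taking the trace, we get $F(f)a\in\A$ for all $a\in\A$. This proves 1.

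If $k=1$ and $F(0)=0$, then $F(s)/s$ is smooth, so $F(f)\in\A$. Take a real $f\in\A$ within $1/4$ of a function in $C_0(X)$ equal to $1$ on $Q$ and $0$ off $O$. Take $F$ with values in $[0,1]$, equal to $0$ below $1/3$ and to $1$ above $2/3$. Then $b=F(f)$ is a suitable cut-off. The products $b_1,(1-b_1)b_2,\ldots$ give partitions of unity on compact sets, and the rest of 2 follows.

For 3, suppose that $a$ and $\psi$ vanish near $x$. Choose $b=1$ near $x$ with $ba=0$ and $b\psi=0$. For a derivation $V$ we have $bV(a)=-aV(b)$, which vanishes near $x$, and likewise for $\gamma$. Finally $0=D'(b^2\psi)=b^2D'\psi+2[D',b]b\psi=b^2D'\psi$.}
\end{demo}

In particular, a matrix over $\hat\A$ which is invertible at every point has its inverse over $\hat\A$. Derivations extend to functions which are locally in $\A$, and so does $\gamma$.

\subsection{The metric and its signature}
For real $a$, the operator $\gamma(a)$ is symmetric, hence $H$-self-adjoint at each point. Since $D$ is regular, the values $\gamma(a)(x)$ with $a$ real span $\Omega^1_x$ over $\CC$. They thus form the real vector space $\Omega^1_{x,\RR}$ of its $H$-self-adjoint elements, which has dimension $n$. (Note that $H_x$ is non-degenerate by A3.) By A2, we can define a real symmetric bilinear form on this space by
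$$\omega\omega'+\omega'\omega=2g(\omega,\omega').$$
The following observation is essentially in \cite{BB}.

\begin{lemma}\label{sign} The form $g$ is Lorentzian. The elements $\beta$ for which $H_x(.,\beta.)$ is positive definite form one of its two timelike cones.
\end{lemma}
\begin{demo}{\small
Such a $\beta$ is invertible and belongs to $\Omega^1_{x,\RR}$. It is self-adjoint for the scalar product $H_x(.,\beta.)$, so $g(\beta,\beta)>0$. A non-zero $\omega$ orthogonal to $\beta$ anticommutes with it. It is therefore skew-adjoint for this scalar product, and $g(\omega,\omega)<0$. Finally, timelike elements $\omega$ are invertible, so the signature of $H_x(.,\omega.)$ is constant on each timelike cone.}
\end{demo}

\subsection{Vector fields and the configuration space}
\begin{definition} A \emph{vector field} is a derivation $V$ of $\A$ which preserves real functions, and for which there exists $\dv V\in\A$ such that
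\begin{equation}\label{ibp}
\int V(a)\,d\mu=-\int a\dv V\,d\mu\qquad\mbox{for all }a\in\A.
\end{equation}
\end{definition}

\begin{lemma}\label{vf}
\begin{enumerate}
\item Vector fields are stable under brackets and under multiplication by real elements of $\A$.
\item For real $f\in\A$, the map $\grad f:a\mapsto\frac12(\gamma(f)\gamma(a)+\gamma(a)\gamma(f))$ is a vector field.
\item For every vector field $V$ and every symmetric $\omega\in\Omega^1$, there is an element $D_{V,\omega}\in\D_\B$ such that $i[D_{V,\omega},a]=V(a)\omega$.
\end{enumerate}
\end{lemma}
\begin{demo}{\small
From \eqref{ibp} we get $\dv(bV)=b\dv V+V(b)$ and $\dv[V,W]=V(\dv W)-W(\dv V)$, which proves 1.

The map $\grad f$ is a real derivation, equal to $a\mapsto r^{-1}\tr(\gamma(f)\gamma(a))$. Let $b$ be a cut-off equal to $1$ near $\supp f$, let $\psi_i=be_i$, and let $\phi_i=h^{-1}\gamma(f)^\dagger\psi_i$, the inverse of $h$ being taken in $eM_l(\hat\A)e$. Then $\tr(\gamma(f)\gamma(a))=\sum_iH(\phi_i,\gamma(a)\psi_i)$. The symmetry of $D$ gives
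$$\int H(\phi,[D,a]\psi)\,d\mu=\int a\,\big(H(D\phi,\psi)-H(\phi,D\psi)\big)\,d\mu,$$
which proves 2.

For 3, put $\nabla_V\psi=eV(\psi)$, where $V$ acts on each entry. By \eqref{ibp}, $\nabla_V$ has the adjoint $\phi\mapsto-h^{-1}(V(h\phi)+(\dv V)h\phi)$, which differs from $-\nabla_V$ by a centralizing field. With $P=-i\omega\nabla_V$, we can take $D_{V,\omega}=\frac12(P+P^\times)$.}
\end{demo}

Thus every vector field occurs in the configuration space. By A4 it must then be tangent to the directions seen by $D$, and this gives the Frobenius condition. In this way we recover, without a manifold, the decomposition of Dirac operators found in \cite[section 4.3]{Bes}.

\begin{propo}\label{frame} Let $x\in X$, and let $f^0\in\A$ be real, with $f^0(x)=0$ and $\gamma(f^0)(x)\ne0$. There exist a relatively compact open set $O\ni x$, real $f^1,\ldots,f^{n-1}\in\A$ vanishing at $x$, and vector fields $\partial_0,\ldots,\partial_{n-1}$, with the following properties, where $\gamma^j=\gamma(f^j)$.
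\begin{enumerate}
\item On $O$ we have $\partial_jf^k=\delta_j^k$, $[\partial_j,\partial_k]=0$ and $\gamma(a)=\sum_j\partial_j(a)\gamma^j$.
\item There is an isometric module isomorphism $\K_O\simeq\A_O^r$. Under it, every $D'\in\D_\B$ becomes $\sum_j[D',f^j]\partial_j+\zeta'$, with $\zeta'\in M_r(\A)$. In particular $D=-i\sum_j\gamma^j\partial_j+\zeta$.
\item For each compact $Q\subset O$, the space $\A_Q$ is a Fr\'echet space for the norms given by $\|a\|_k^2=\sum_{|\alpha|\le k}\int|\partial^\alpha a|^2d\mu$. There exist $k_0$ and $C$ such that
\begin{equation}\label{sob}
\sup|a|\le C\|a\|_{k_0}\qquad\mbox{for all }a\in\A_Q.
\end{equation}
\end{enumerate}
\end{propo}
\begin{demo}
Choose the $f^j$ so that the $\gamma^j(x)$ form a basis of $\Omega^1_x$. Subtracting multiples of a cut-off, we can suppose that $f^j(x)=0$. The matrix $g^{jk}=g(\gamma^j,\gamma^k)$ is invertible at $x$ by lemma \ref{sign}. On a neighbourhood $O$ of $x$, its inverse is given by real functions $g_{jk}\in\A$, and the $\gamma^j$ remain a basis by A3. Put $\partial_j=\sum_kg_{jk}\grad f^k$. Then $\partial_j(a)$ is the coefficient of $\gamma^j$ in $\gamma(a)$ on $O$. This proves the first and third formulas in 1.

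For $b\in\A_O$ we thus have $b[D,a]-\sum_jb\,\partial_j(a)[D,f^j]=0$. By A4,
\begin{equation}\label{rig}
[D',a]=\sum_j\partial_j(a)[D',f^j]\quad\mbox{on }O,\qquad\mbox{for all }D'\in\D_\B.
\end{equation}
The vector field $V=[\partial_j,\partial_k]$ kills $f^0,\ldots,f^{n-1}$ on $O$. Taking $D'=D_{V,\gamma^0}$ in \eqref{rig} gives $V(a)\gamma^0=0$ on $O$. This proves 1.

The Gram-Schmidt process, applied to $r$ columns of $e$ which are independent at $x$, trivializes $\K$ near $x$. By \eqref{rig}, the difference $D'-\sum_j[D',f^j]\partial_j$ commutes with $\A$ there. It is thus a matrix of functions which are locally in $\A$. We obtain 2 after shrinking $O$.

By 2, a sequence in $\K_Q=\A_Q^r$ which is Cauchy for all the norms $\|.\|_k$ is Cauchy for the seminorms of A5. It thus converges for $\|.\|$ to an element of $\K_Q$. The operators $\partial^\alpha$ are closable by \eqref{ibp}, so the convergence holds for every $\|.\|_k$. Finally, the inclusion $\A_Q\to C_0(X)$ has closed graph because $\mu$ has full support, and \eqref{sob} follows.
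\end{demo}

By a differential operator of order $k$ we will mean an operator $\sum_{|\alpha|\le k}M_\alpha\partial^\alpha$ on $\K_O=\A_O^r$, with $M_\alpha\in M_r(\A)$. We stress that $f=(f^0,\ldots,f^{n-1})$ need not be a chart at this stage (see section \ref{secex}).

\section{Retarded solutions}\label{secret}
\subsection{Uniqueness and supports}
\begin{lemma}\label{uniq} Let $\tau$ or $-\tau$ be a time function on an open set $U$, and let $\phi\in\K_U$. If $D\phi$ vanishes on $\{\tau<T\}$, then so does $\phi$.
\end{lemma}
\begin{demo}
Put $u=e^{-\lambda\tau}\phi$, with $\lambda>0$. Then $e^{-\lambda\tau}D\phi=Du-i\lambda\gamma(\tau)u$. Since $(u,Du)$ is real,
$$\lambda\,|(u,\gamma(\tau)u)|\le|(u,e^{-\lambda\tau}D\phi)|.$$
The form $H(.,\gamma(\tau).)$ is uniformly definite on $\supp\phi$. Hence $\lambda\|u\|\le C\|e^{-\lambda\tau}D\phi\|\le Ce^{-\lambda T}$, with $C$ independent of $\lambda$. Thus $\|e^{\lambda(T-\tau)}\phi\|\to0$ when $\lambda\to\infty$, and the result follows.
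\end{demo}

We now set up the notations for the rest of this section and the next. Fix $x\in X$, and a pair $(U,t)$ with the time-slice property such that $x\in U$. We can suppose $t(x)=0$. We apply proposition \ref{frame} with $f^0=t$ near $x$, and shrink $O$ so that $\bar O\subset U$ and $f^0=t$ near $\bar O$. On $\K_O$ we define
$$\Box=-\frac1{g^{00}}D^2,\qquad\Box^\pm_\lambda=e^{\mp\lambda t}\,\Box\,e^{\pm\lambda t}\qquad(\lambda\ge1).$$
The $\partial_j$ commute and the $\gamma^j$ satisfy the Clifford relations. Hence $\Box$ differs by an operator of order $1$ from $\sum q^{jk}\partial_j\partial_k$, where $q^{jk}=g^{jk}/g^{00}$. Since $q^{00}=1$, we have
\begin{equation}\label{boxl}
\Box_\lambda^\pm=\Box\pm\lambda P+\lambda^2,
\end{equation}
with $P$ of order $1$ and independent of $\lambda$. We can write $(\psi,g^{00}\phi)=\bra\psi,m\phi\ket$ on $\K_O$, where the hermitian matrix $m$ and its inverse are given on $O$ by elements of $M_r(\A)$. The symmetry of $D^2$ reads
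\begin{equation}\label{adj}
\bra\Box^-_\lambda\psi,m\phi\ket=\bra\psi,m\Box^+_\lambda\phi\ket.
\end{equation}

Choose $b\in\A_O$ with $0\le b\le1$ and $b=1$ near $x$, and let $Q=\supp b$. Choose $\eps>0$ so small that $t\pm4\eps b$ are time functions on $U$. Finally, let $N$ be an open neighbourhood of $x$ on which $b=1$ and $|t|<\eps$.

\begin{lemma}\label{exist} For every $\psi\in\K_N$ there is an element $G^\pm_\lambda\psi\in\K_Q$ such that $\Box_\lambda^\pm G_\lambda^\pm\psi=\psi$ on $\{\pm t<2\eps\}$. Its restriction to this set is unique, and it vanishes on $\{\pm t<-\eps\}$.
\end{lemma}
\begin{demo}
We treat the upper sign. The other case follows by replacing $t$ with $-t$. Let $\phi_0=-g^{00}e^{\lambda t}\psi$. Using \eqref{ts} twice, with an interval above $3\eps$, we find $\phi_1,\phi_2\in\K_U$ such that $D\phi_1=\phi_0$ and $D\phi_2=\phi_1$ on $\{t<3\eps\}$.

Let $\tau=t+4\eps b$. The set $\{\tau<3\eps\}$ is contained in $\{t<3\eps\}$ and does not meet $N$. By lemma \ref{uniq}, $\phi_1$ and then $\phi_2$ vanish on it. In particular $\phi_2$ vanishes on $\{t<3\eps\}\setminus Q$. We can thus take $G_\lambda^+\psi=F(t)e^{-\lambda t}\phi_2$, with $F$ smooth, equal to $1$ below $2\eps$ and to $0$ above $3\eps$. The last two claims follow by applying lemma \ref{uniq} twice with the time function $t$.
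\end{demo}

\subsection{Energy estimates}
Let $w\ge0$ be a smooth non-increasing function, equal to $1$ on $(-\infty,\eps]$ and to $0$ on $[2\eps,\infty)$. We define the seminorms
$$\|u\|_{k,\pm}^2=\sum_{|\alpha|\le k}\int w(\pm t)\,|\partial^\alpha u|^2d\mu.$$
The next lemma is the classical energy inequality. We give the proof in order to show that it only uses \eqref{ibp} and the commutativity of the $\partial_j$.

\begin{lemma}\label{energy} For each $k\ge0$ there is a constant $C_k$ such that, for all $\lambda\ge1$ and $u\in\K_Q$,
\begin{equation}\label{en}
\lambda\|u\|_{k+1,\pm}+\lambda^2\|u\|_{k,\pm}\le C_k\|\Box_\lambda^\pm u\|_{k,\pm}.
\end{equation}
\end{lemma}
\begin{demo}
We again treat the upper sign. It is enough to prove \eqref{en} for $\lambda\ge\lambda_k$, with $\lambda_k$ large. Indeed, for $1\le\lambda\le\lambda_k$, the operators $\Box^+_\lambda$ and $\Box^+_{\lambda_k}$ are conjugate by $e^{(\lambda_k-\lambda)t}$. This multiplication and its inverse are uniformly bounded for our seminorms.

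Let $\phi=e^{\lambda t}u$ and $\partial^j=\sum_pq^{jp}\partial_p$, and put
$$E^j=2\re\,(\partial^j\phi)^\dagger\partial^0\phi-q^{j0}\sum_p(\partial_p\phi)^\dagger\partial^p\phi.$$
Since $q$ is Lorentzian and $q^{00}=1$, we have $|\partial\phi|^2:=\sum_j|\partial_j\phi|^2\le CE^0$. In $\sum_j\partial_jE^j$, the terms containing second derivatives of $\phi$ cancel, except for $2\re(\sum q^{jp}\partial_j\partial_p\phi)^\dagger\partial^0\phi$. Thus
$$\Big|\sum_j\partial_jE^j\Big|\le C|\partial\phi|\,(|\Box\phi|+|\partial\phi|+|\phi|).$$
The weight $W=w(t)e^{-2\lambda t}$ satisfies $-\partial_0W\ge2\lambda W$, and $\partial_jW=0$ for $j\ge1$. By \eqref{ibp},
$$2\lambda\int WE^0d\mu\le-\sum_j\int(\partial_jW)E^jd\mu=\sum_j\int W(\partial_jE^j+E^j\dv\partial_j)\,d\mu.$$
The same inequality holds with $(|\phi|^2,0,\ldots,0)$ in place of $(E^j)$. Writing $\|.\|_W$ for the norm of $L^2(W\mu)$, we obtain
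\begin{align*}
\lambda\|\partial\phi\|_W&\le C(\|\Box\phi\|_W+\|\partial\phi\|_W+\|\phi\|_W),\\
\lambda\|\phi\|_W&\le C(\|\partial\phi\|_W+\|\phi\|_W).
\end{align*}
For large $\lambda$ this yields $\lambda\|\partial\phi\|_W+\lambda^2\|\phi\|_W\le C\|\Box\phi\|_W$. As $\partial_ju=e^{-\lambda t}(\partial_j\phi-\lambda\delta_j^0\phi)$, we get \eqref{en} for $k=0$.

For $k\ge1$ we apply this case to $\partial^\alpha u$, with $|\alpha|\le k$. The last term in \eqref{boxl} is a constant, so
$$\|[\Box_\lambda^+,\partial^\alpha]u\|_{0,+}\le C_k(\|u\|_{k+1,+}+\lambda\|u\|_{k,+}).$$
For large $\lambda$ this is absorbed by the left-hand side of \eqref{en}.
\end{demo}

\subsection{Green operators as mollifiers}
Fix a real $\theta\in\A_N$ equal to $1$ near $x$. By lemma \ref{exist}, the formula
$$J_\lambda^\pm\psi=\lambda^2\,\theta\,G_\lambda^\pm(\theta\psi)$$
defines linear operators on $\K_Q$. We put $J_\lambda=J_\lambda^+$ and $J_\lambda^*=mJ_\lambda^-m^{-1}$.

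\begin{propo}\label{moll} The operators $J_\lambda$ and $J^*_\lambda$ are adjoint to each other for $\bra.,.\ket$. If $T_\lambda$ is either of them, then for all $k\ge0$, $\lambda\ge1$ and $\psi\in\K_Q$,
\begin{align}
\|T_\lambda\psi\|_k+\lambda^{-1}\|T_\lambda\psi\|_{k+1}&\le C_k\|\psi\|_k,\label{m1}\\
\|T_\lambda\psi-\theta^2\psi\|_k&\le C_k\lambda^{-1}\|\psi\|_{k+2},\label{m2}\\
\|[\partial_j,T_\lambda]\psi\|_k&\le C_k\|\psi\|_k.\label{m3}
\end{align}
\end{propo}
\begin{demo}
Let $\phi,\phi'\in\K_N$, $u=G^+_\lambda\phi$ and $u'=G^-_\lambda\phi'$. The section $u$ is supported in $\{t\ge-\eps\}$, where $\Box^-_\lambda u'=\phi'$. The section $u'$ is supported in $\{t\le\eps\}$, where $\Box^+_\lambda u=\phi$. So \eqref{adj} gives $\bra\phi',mu\ket=\bra u',m\phi\ket$, which proves the first claim.

The three estimates are stable under conjugation by $m$. By symmetry, it is thus enough to prove them for $J^+_\lambda$. Lemma \ref{energy} gives
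\begin{equation}\label{gest}
\lambda\|u\|_{k+1,+}+\lambda^2\|u\|_{k,+}\le C_k\|\phi\|_k.
\end{equation}
Since $w(t)=1$ on $N$, this implies \eqref{m1}. On $\{t<2\eps\}$ we have $\Box^+_\lambda(\lambda^2u-\phi)=-(\Box+\lambda P)\phi$ by \eqref{boxl}. Lemma \ref{energy} then gives $\|\lambda^2u-\phi\|_{k,+}\le C_k\lambda^{-1}\|\phi\|_{k+2}$, whence \eqref{m2}.

In \eqref{m3}, the terms where $\partial_j$ falls on $\theta$ are bounded by \eqref{gest}. It remains to show that
\begin{equation}\label{goal}
\|\theta v\|_k\le C_k\lambda^{-2}\|\phi\|_k,\qquad\mbox{where }v=\partial_ju-G_\lambda^+(\partial_j\phi).
\end{equation}
The section $v\in\K_Q$ is supported in $\{t\ge-\eps\}$. On $\{t<2\eps\}$ it satisfies
$$\Box^+_\lambda v=[\Box^+_\lambda,\partial_j]u=(P_2+\lambda P_1)u,$$
where $P_2=[\Box,\partial_j]$ has order $2$ and $P_1=[P,\partial_j]$ has order $1$. If $k\ge1$, we use \eqref{en} at order $k-1$, and then \eqref{gest}:
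$$\lambda\|v\|_{k,+}\le C_k(\|u\|_{k+1,+}+\lambda\|u\|_{k,+})\le C_k\lambda^{-1}\|\phi\|_k.$$

If $k=0$ we argue by duality. By \eqref{adj} and the above remarks on supports,
$$\bra\phi',mv\ket=\bra u',m(P_2+\lambda P_1)u\ket.$$
We integrate by parts once in the terms of order $2$. The integrand is supported in $\{|t|\le\eps\}$, where $w(t)=w(-t)=1$. Using \eqref{gest} and its analogue for $u'$, we find
$$|\bra\phi',mv\ket|\le C(\|u'\|_{1,-}+\lambda\|u'\|_{0,-})\|u\|_{1,+}\le C\lambda^{-2}\|\phi'\|\,\|\phi\|.$$
The choice $\phi'=m^{-1}\theta^2v$ gives \eqref{goal}.
\end{demo}

\section{Reconstruction of the manifold}
\subsection{Flows}
Choose a real $\eta\in\A$, equal to $1$ near $x$ and supported in the interior of $\{\theta=1\}$, and let $V_j=\eta\partial_j$. With the mollifiers at hand, we can integrate these vector fields by the usual scheme for symmetric hyperbolic systems \cite[chap.~16]{Tay}.

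\begin{propo}\label{flow} Let $V$ be one of the $V_j$. There is a continuous flow $(\varphi_s)_{s\in\RR}$ on $X$ such that the maps $\alpha_s:a\mapsto a\circ\varphi_s$ are automorphisms of $\A$ commuting with $V$. For $a\in\A$, the curve $s\mapsto\alpha_sa-a$ is of class $C^1$ in $\A_Q$, with derivative $V\alpha_sa$. For $a\in\A_Q$ one has $\|\alpha_sa\|_k\le e^{C_k|s|}\|a\|_k$.
\end{propo}
\begin{demo}
Let $V$ act on each entry of $\K_Q=\A_Q^r$, and put $L_\lambda=J_\lambda^*VJ_\lambda$. By \eqref{m1}, $L_\lambda$ is bounded for each norm $\|.\|_k$. Hence the series $e^{sL_\lambda}\psi$ converges in the Fr\'echet space $\K_Q$.

We need estimates which are uniform in $\lambda$. First, by \eqref{ibp},
$$|2\re\bra\psi,L_\lambda\psi\ket|=\Big|\int|J_\lambda\psi|^2\dv V\,d\mu\Big|\le C\|\psi\|^2.$$
Next, by \eqref{m1} and \eqref{m3}, the commutator
$$[\partial_p,L_\lambda]=[\partial_p,J^*_\lambda]VJ_\lambda+J_\lambda^*[\partial_p,V]J_\lambda+J_\lambda^*V[\partial_p,J_\lambda]$$
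is uniformly bounded from $\|.\|_{k+1}$ to $\|.\|_k$ for every $k$. Thus $\|[\partial^\beta,L_\lambda]\psi\|\le C_k\|\psi\|_k$ for every multi-index with $|\beta|\le k$. It follows that $|\re\bra\partial^\beta\psi,\partial^\beta L_\lambda\psi\ket|\le C_k\|\psi\|_k^2$, and Gronwall's lemma gives
$$\|e^{sL_\lambda}\psi\|_k\le e^{C_k|s|}\|\psi\|_k.$$
Finally $V\theta^2=\theta^2V=V$ as operators, so that $L_\lambda-V=J_\lambda^*V(J_\lambda-\theta^2)+(J^*_\lambda-\theta^2)V$. By \eqref{m2},
$$\|(L_\lambda-V)\psi\|_k\le C_k\lambda^{-1}\|\psi\|_{k+3}.$$

We insert these estimates in the formula
$$e^{sL_\lambda}\psi-e^{sL_{\lambda'}}\psi=\int_0^se^{(s-s')L_\lambda}(L_\lambda-L_{\lambda'})e^{s'L_{\lambda'}}\psi\,ds'.$$
They show that $e^{sL_\lambda}\psi$ converges in $\K_Q$ when $\lambda\to\infty$, locally uniformly in $s$. The limit satisfies $\psi_s=\psi+\int_0^sV\psi_{s'}ds'$. Looking at one entry, we have solved $\dot a_s=Va_s$, $a_0=a$, for every $a\in\A_Q$, with the stated bounds. For a general $a\in\A$, we solve with initial value $\theta a$ and add $(1-\theta)a$, which is killed by $V$. We set $\alpha_sa=a_s$.

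Any solution with $a_s-a$ of class $C^1$ in $\A_Q$ satisfies $\frac d{ds}\|a_s\|^2=-\int|a_s|^2\dv V\,d\mu$. Hence $\|a_s\|\le e^{C|s|}\|a\|$, and the solution is unique. The product of $\A_Q$ is continuous by \eqref{sob} and the Leibniz rule, so products of solutions are solutions. Uniqueness then shows that $(\alpha_s)$ is a group of $*$-automorphisms commuting with $V$.

Let us apply the inequality $\|\alpha_sa\|\le e^{C|s|}\|a\|$ to the powers $a^\nu$, take $\nu$-th roots and let $\nu\to\infty$. We find $\sup|\alpha_sa|\le\sup|a|$. By this and \eqref{sob}, $(\alpha_s)$ extends to a strongly continuous group of automorphisms of $C_0(X)$. Such a group comes from a continuous flow.
\end{demo}

\subsection{Charts}
Let $\varphi^j$ and $\alpha^j$ be the flow and the automorphisms associated with $V_j$. For $s\in\RR^n$ we put $\Phi_s=\varphi^0_{s_0}\circ\cdots\circ\varphi^{n-1}_{s_{n-1}}$ and $|s|=\max_j|s_j|$. Let $O'\subset Q$ be the interior of $\{\eta=1\}$.

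\begin{lemma}\label{action} There exist an open set $Y\ni x$ and $\delta>0$ such that, for $y\in Y$ and $|s|,|s'|\le6\delta$:
\begin{enumerate}
\item $\Phi_sy\in O'$, $\Phi_s\Phi_{s'}y=\Phi_{s+s'}y$ and $f(\Phi_sy)=f(y)+s$,
\item $\frac\partial{\partial s_j}a(\Phi_sy)=(\partial_ja)(\Phi_sy)$ for all $a\in\A$,
\item $\frac\partial{\partial s_j}(a\circ\Phi_s)=\partial_j(a\circ\Phi_s)$ in $\A_Q$, for all $a\in\A_Y$.
\end{enumerate}
\end{lemma}
\begin{demo}{\small
Let $a$ be supported in a small neighbourhood of $x$, and let $\sigma,\sigma'\in\RR$ be small. By continuity of the flows, all the functions below are supported in $O'$, where $[V_k,V_j]=0$. Hence
$$\frac d{d\sigma}\alpha^j_{-\sigma}V_k\alpha^j_\sigma a=\alpha^j_{-\sigma}[V_k,V_j]\alpha^j_\sigma a=0,$$
that is, $V_k\alpha^j_\sigma a=\alpha^j_\sigma V_ka$. This in turn gives $\frac d{d\sigma'}\alpha^k_{-\sigma'}\alpha^j_\sigma\alpha^k_{\sigma'}a=0$. Such functions $a$ separate the points near $x$, so the flows commute near $x$ for small times. The group law, 2 and 3 follow from this and proposition \ref{flow}. The formula for $f(\Phi_sy)$ follows from 2.}
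\end{demo}

Thus $X$ is locally the product of a cube with the zero set of $f$. The Sobolev inequality forces this zero set to be discrete.

\begin{propo}\label{chart} The map $f$ is a homeomorphism from an open neighbourhood of $x$ onto an open subset of $\RR^n$. For $a\in\A$, the function $a\circ f^{-1}$ is smooth, with partial derivatives $(\partial_ja)\circ f^{-1}$.
\end{propo}
\begin{demo}
Fix a smooth $\kappa:\RR^n\to[0,1]$, equal to $1$ for $|s|\le2\delta$ and to $0$ for $|s|\ge3\delta$. Let $z\in Y$ be a zero of $f$, and let $Z$ be a compact neighbourhood of $z$ in $Y\cap\{|f|<\delta\}$. Take $p\in\A_Z$ with $p\ge0$ and $p(z)>0$, and put
$$a=\int\kappa(s)\,p\circ\Phi_s\,ds\ \in\A_Q.$$
This function is non-negative, not zero, and supported in the compact set $\tilde Z=\{\Phi_sy\,|\,y\in Z,\ |s|\le3\delta\}$. By lemma \ref{action} and integration by parts in $s$, the derivative $\partial^\beta a$ is given by the same integral with $\pm\kappa^{(\beta)}$ in place of $\kappa$. Hence, for $y\in Z$ and $|s'|\le3\delta$,
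$$|\partial^\beta a(\Phi_{s'}y)|\le C_\beta\int_{|s|\le6\delta}p(\Phi_sy)\,ds=C_\beta\int_{|s|\le2\delta}p(\Phi_sy)\,ds\le C_\beta\,a(y).$$
The middle equality holds because $p(\Phi_sy)\ne0$ implies $|f(y)+s|<\delta$. Now \eqref{sob} yields $\sup a\le C\mu(\tilde Z)^{1/2}\sup a$, where $C$ depends on none of $z,Z,p$. Letting $Z$ decrease to $\{z\}$, we obtain
$$\mu\big(\{\Phi_sz\,|\,|s|\le3\delta\}\big)\ge C^{-2}.$$
These sets are disjoint for distinct zeros, since $\Phi_sz=\Phi_{s'}z'$ implies $s=s'$ by applying $f$, and then $z=z'$. They are contained in $Q$, which has finite measure. Thus $f$ has finitely many zeros in $Y$.

The map $y\mapsto\Phi_{-f(y)}y$ is continuous near $x$ and takes its values among these zeros. It is therefore equal to $x$ near $x$, which means that $y=\Phi_{f(y)}x$. So $f$ and $s\mapsto\Phi_sx$ are locally inverse to each other. The last claim follows by iterating point 2 of lemma \ref{action}.
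\end{demo}

\subsection{The Dirac spacetime}
We can now prove the direct half of theorem \ref{main}.

\begin{propo}\label{direct} If A1--A6 hold, then $(\B,D)$ comes from a Dirac spacetime.
\end{propo}
\begin{demo}
Proposition \ref{chart} gives a chart around every point. The components of each chart belong to $\A$, so they are smooth in every other chart. Thus $X$ is a smooth $n$-manifold and $\A\subset C_c^\infty(X)$. Conversely, a smooth function is locally of the form $F(f)$, so $C_c^\infty(X)\subset\A$ by lemma \ref{calc}. Hence $\hat\A=C^\infty(X)$, the bundle $S$ and the form $H$ are smooth, and $\K=\Gamma_c^\infty(S)$.

In a chart, the $\partial_j$ are the coordinate vector fields. By proposition \ref{frame}, $D$ is a first-order differential operator, and $\rho(da)=\gamma(a)$ defines a smooth isomorphism from $T_x^*X$ onto $\Omega^1_{x,\RR}$. As $D$ is regular, $\Omega^1=\rho(\Gamma^\infty_c(T^*X\otimes\CC))$. Lemma \ref{sign} provides a smooth Lorentzian metric $g$, and a choice of timelike cone at each point. This choice is continuous because positive definiteness is an open condition.

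Finally, \eqref{ibp} says that $\partial_j\mu=(\dv\partial_j)\mu$ in the sense of distributions. By iteration, all the derivatives of $\mu$ are measures, so $\mu$ has a smooth density. The same equation shows that on a connected chart this density vanishes either everywhere or nowhere. Since $\mu$ has full support, $\mu=u\,{\rm vol}_g$ with $u$ smooth and positive. Replacing $H$ with $uH$, we have all the data of definition \ref{defst}.
\end{demo}

The uniqueness statement is clear. The algebra $\A$ determines the smooth structure, the formula $g(da,da)=\gamma(a)^2$ determines the metric, and the sign of $H(.,\gamma(a).)$ determines the time-orientation.

\section{Global hyperbolicity}\label{secgh}
\subsection{Classical facts}
From now on we work on a Dirac spacetime, so that $D^2$ has scalar principal symbol $g(\xi,\xi)$. We write ${\rm J}^\pm$ for causal futures and pasts. We will use the following results, on each connected component if necessary.

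\begin{description}
\item[F1.] Every point has a globally hyperbolic neighbourhood \cite{MS}. Every globally hyperbolic spacetime has a Cauchy time function \cite{BS}.
\item[F2.] On a globally hyperbolic spacetime, for every $\psi\in\K$ there are smooth solutions of $D^2u^\pm=\psi$ supported in ${\rm J}^\pm(\supp\psi)$. If $t$ is a Cauchy time function, the sets ${\rm J}^\pm(\supp\psi)\cap\{\pm t\le T\}$ are compact \cite[chap.~3 and app.~A]{BGP}.
\item[F3.] Let $0\ne v\in S_x$. In a small neighbourhood of $x$, the equation $D^2u=v\delta_x$ has a distributional solution supported in the causal future of $x$. Near the future light cone minus its vertex, it has the Hadamard expansion $\sum_{j\ge0}v_j\chi_+^{j+1-n/2}(\Gamma)$, with remainders of arbitrarily high regularity \cite[chap.~2]{BGP}. Here $\Gamma$ is the squared Lorentzian distance to $x$, $\chi_+^z$ is the standard homogeneous distribution of degree $z$ supported on $[0,\infty)$, the $v_j$ are smooth, and $v_0$ vanishes nowhere. In particular, the wave front set of this solution contains the conormals of the cone.
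\item[F4.] Over an open set where $D^2u$ is smooth, the wave front set of $u$ is a union of maximal lifted null geodesics (\cite{DH}, and \cite{Den} for systems).
\item[F5.] A closed acausal hypersurface which meets every inextendible null geodesic is a Cauchy hypersurface. A spacetime with a Cauchy hypersurface is globally hyperbolic (\cite{Ger}, \cite[chap.~14]{ON}).
\end{description}

\subsection{Time slices and Cauchy hypersurfaces}
The ``if'' part of the next proposition is well known (see for instance \cite{Dim}, \cite{BFV}).

\begin{propo}\label{cauchy} Let $t$ be a time function on a Dirac spacetime $X$. Then $(X,t)$ has the time-slice property iff $t$ is Cauchy.
\end{propo}
\begin{demo}
Suppose that $t$ is Cauchy. Let $\psi\in\K$, and let $u^\pm$ be as in F2. Let $F$ be smooth, equal to $1$ below and to $0$ above some compact subinterval of $I$. Then $\phi=F(t)Du^++(1-F(t))Du^-$ has compact support, and
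$$D\phi-\psi=[D,F(t)](Du^+-Du^-)\in\K_{t^{-1}(I)}.$$

Conversely, assume the time-slice property. For $\psi\in\K$ and $T\in\RR$, there is $\phi\in\K$ with $D^2\phi=\psi$ on $\{t<T\}$. It is unique on this set by lemma \ref{uniq}. Letting $T$ grow, we obtain a smooth solution $R^+\psi$ on $X$. Its support meets each $\{t\le T\}$ in a compact set, and it vanishes on $\{t<T\}$ whenever $\psi$ does. We define $R^-$ in the same way from $-t$.

The supports of $R^+\psi$ and $R^-\psi'$ have compact intersection, so $(R^-\psi',\psi)=(\psi',R^+\psi)$. By the closed graph theorem, $R^\pm:\K_Q\to\Gamma^\infty(S)$ is continuous for each compact $Q$. Thus $R^+$ extends, as the adjoint of $R^-$, to compactly supported distributions. On these we still have $D^2R^+=R^+D^2=1$, and $R^+$ still preserves the property of vanishing on $\{t<T\}$.

Fix $x\in X$ and $0\ne v\in S_x$, and let $u=R^+(v\delta_x)$. We make two observations.

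First, \emph{the set $\supp u\cap\{t<T\}$ is relatively compact for each $T$.} Let $Q$ be a compact neighbourhood of $x$, and $(Q_\nu)$ a compact exhaustion of $X$. The subspaces
$$\{\psi\in\K_Q\,|\,R^+\psi=0\mbox{ on }\{t<T\}\setminus Q_\nu\}$$
are closed, and their union is the Fr\'echet space $\K_Q$. By Baire's theorem, one of them is equal to $\K_Q$. The claim follows by approximating $v\delta_x$ with elements of $\K_Q$.

Second, \emph{every future null geodesic issued from $x$ lies in $\supp u$.} Take the local solution of F3. Multiply it by a function of $t$ equal to $1$ below $t(x)+\eps$ and to $0$ above $t(x)+2\eps$. As $dt$ is timelike, for small $\eps$ we get a compactly supported distribution $u_0$, with $D^2u_0=v\delta_x$ on $\{t<t(x)+\eps\}$. On this set, $u_0=R^+D^2u_0$ coincides with $u$. By F3, the wave front set of $u$ contains the lift of an initial piece of each future null geodesic issued from $x$. Such a geodesic never returns to $x$, because $t$ increases along it. The claim follows from F4.

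Now let $\sigma$ be a future inextendible null geodesic issued from $x$, and suppose that $t<T$ along it. By the two observations, $\sigma$ stays in a compact set. On this set $|\dot\sigma|\le C\,dt(\dot\sigma)$ for an auxiliary Riemannian norm. So $\sigma$ has finite length, hence an endpoint, which is absurd. The same argument applies towards the past. Thus $t$ takes all real values on every inextendible null geodesic. Its level sets are closed acausal hypersurfaces, and they are Cauchy by F5.
\end{demo}

\subsection{End of the proofs}
To finish the proof of theorem \ref{main}, we check the axioms on a Dirac spacetime. A1 holds because $S$ is a summand of a trivial bundle, and A2 and A3 are part of the definition.

For $D'\in\D_\B$, the map $a\mapsto[D',a](x)$ is a point derivation of $C_c^\infty(X)$, so it only depends on $da(x)$. Since $\rho$ is injective, this gives A4. It also shows that every $D'$ is a first-order differential operator.

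Given a compact $Q$, choose a symmetric $\omega\in\Omega^1$ which is timelike on $Q$. For compactly supported vector fields $V_1,\ldots,V_k$, the operators constructed in lemma \ref{vf} satisfy
$$D_{V_1,\omega}\cdots D_{V_k,\omega}=(-i\omega)^k\nabla_{V_1}\cdots\nabla_{V_k}+\mbox{terms of lower order}.$$
By induction on $k$, the seminorms of A5 control all the Sobolev norms on $\K_Q$. They thus define the $C^\infty$ topology, and A5 holds. Finally, A6 follows from F1 and proposition \ref{cauchy}, applied to globally hyperbolic neighbourhoods. With proposition \ref{direct}, this proves theorem \ref{main}.

Condition 1 of theorem \ref{gh} contains A6. By theorem \ref{main}, proposition \ref{cauchy} and F5, it implies condition 2. The converse follows from theorem \ref{main}, F1 and proposition \ref{cauchy}. The last statement of theorem \ref{gh} is proposition \ref{cauchy} again.

\section{Complements}
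\subsection{Spin structures}\label{secspin}
We now put back the remaining ingredients of an algebraic background. A \emph{chirality} is a centralizing field $\chi$ with $\chi^2=1$. A \emph{real structure} is an antilinear operator $\mathsf C$ on $\K$ with $\mathsf Ca=\bar a\mathsf C$, $\mathsf C^2=\pm1$ and $\mathsf C^\times=\pm\mathsf C$. As in \cite{Bes}, both are required to anticommute with $D$.

\begin{cor}\label{spin} Let $n$ be even. Suppose that A1--A6 hold with $r=2^{n/2}$, and that a chirality and a real structure are given. Then $X$ is a space and time oriented Lorentzian spin manifold, $S$ is its spinor bundle, and
$$D=D_g+i\rho(\omega),\qquad\omega\in\Gamma^\infty\Big(\bigoplus_{k\equiv3\ ({\rm mod}\ 4)}\Lambda^kT^*X\Big),$$
where $D_g$ is the canonical Dirac operator. Conversely, all such data satisfy these hypotheses.
\end{cor}
\begin{demo}{\small
The complex Clifford algebra is simple of dimension $r^2$, so $\rho$ extends to an isomorphism onto $\End(S)$. The field $\chi$ anticommutes with covectors and has square $1$. It is thus at each point one of the two chirality elements, and it defines an orientation. The operator $\mathsf C$ commutes with $\gamma(a)$ for real $a$, so its real points in $\End(S_x)$ form the real Clifford algebra. Hence $(S,\rho,\chi,H,\mathsf C)$ is a spin structure in the algebraic sense of \cite[section 2.2]{Bes}. Such structures are equivalent to the usual ones by \cite[appendix A]{Bes}.

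The difference $D-D_g$ is a centralizing field, which we expand in the Clifford algebra as in \cite[section 4.3]{Bes}. Anticommutation with $\chi$ leaves the odd degrees, and anticommutation with $\mathsf C$ makes the coefficients imaginary. Symmetry then selects the degrees $k$ with $(-1)^{k(k-1)/2}=-1$. The converse follows from the same computation and theorem \ref{main}.}
\end{demo}

\subsection{Axioms on a single Dirac operator}
Axioms A4 and A5 refer to the whole configuration space. They can be traded for conditions on the triple $(\A,\K,D)$ alone, which may be easier to check. The first one says that Connes' junk 2-forms are functions.

\begin{propo} Theorems \ref{main} and \ref{gh} remain true if the condition $\omega^2\in\A$ is removed from A2, and if A4 and A5 are replaced with the following.
\begin{description}
\item[B4.] If $\sum_ia_i[D,b_i]=0$, then $\sum_i[D,a_i][D,b_i]\in\A$.
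\item[B5.] Each $\K_Q$ is sequentially complete for the seminorms $\|T\psi\|$, where $T$ runs over the unital algebra generated by $\A$ and $D$.
\end{description}
\end{propo}
\begin{demo}{\small
Lemma \ref{calc} holds for $D'=D$, with the same proof. If $b=1$ near $\supp a$, then B4 applied to $b\gamma(a^2)-2a\gamma(a)=0$ gives $\gamma(a)^2\in\A$. By polarization we recover A2, and hence lemmas \ref{sign} and \ref{vf}.

In proposition \ref{frame} we only need point 2 for $D$, and point 3 then follows from B5. It remains to prove that $F_{kj}=[\partial_k,\partial_j]a$ vanishes on $O$. Apply B4 to $b\gamma(a)-\sum_jb\,\partial_j(a)\gamma^j=0$, with $b\in\A_O$. In the interior of $\{b=1\}$ we find that $\sum\partial_k\partial_j(a)\gamma^k\gamma^j$ is scalar, and so is $\sum F_{kj}\gamma^k\gamma^j$. The commutator of the latter with $\gamma^p$ is $4\sum F_{kj}g^{jp}\gamma^k$. Since it vanishes for all $p$, we get $F=0$. Sections 4 and 5 are unchanged.

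Conversely, on a Dirac spacetime $\sum a_i\,db_i=0$ implies $\sum da_i\wedge db_i=0$, which gives B4. The operator $D\gamma(f)+\gamma(f)D$ is $-2i\nabla_{\grad f}$ up to a centralizing field. So the seminorms of B5 define the $C^\infty$ topology.}
\end{demo}

\subsection{Counter-examples}\label{secex}
None of A4, A5 and A6 can be dropped. In the first two examples $M$ is Minkowski space, $\K$ consists of spinors of $M$ with entries in $\A$, and $D$ is the Dirac operator along $M$. In all three, $\Omega^1$ is the bimodule generated by $[D,\A]$.

\begin{ex} Let $X=M\times S^1$ and $\A=C_c^\infty(X)$. The configuration space contains operators which differentiate along $S^1$, so A5 holds and A4 fails. The other axioms hold, but $D$ only defines a metric along $M$.
\end{ex}

\begin{ex} Let $X$ be the product of $M$ with a Cantor set carrying a measure of full support. Let $\A$ be the tensor product of $C_c^\infty(M)$ with the locally constant functions. Derivations kill idempotents, so A4 holds. All the axioms hold except A5, and $X$ is not a manifold.
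\end{ex}

The third example is more instructive, since it satisfies the self-adjointness condition which is customary in Lorentzian Noncommutative Geometry. It is an adaptation of Nelson's example \cite[section VIII.5]{RS}. Physicists know it as the singular point of the ``trousers'' spacetime \cite{AD}.

\begin{propo} There is a pair $(\B,D)$ which satisfies A1--A5, has a time function on the whole of $X$, has $D$ essentially Krein self-adjoint, and does not come from a Dirac spacetime.
\end{propo}
\begin{demo}{\small
Let $X=\CC$ and $f^0+if^1=z^2$, and let $\mu$ be the pull-back by $f=(f^0,f^1)$ of the Lebesgue measure. Let $\A$ consist of the functions $a_0(z^2)+a_1(z)$, where $a_0,a_1\in C_c^\infty(\CC)$, and $a_1$ is odd and vanishes to infinite order at $0$. This is an algebra, stable under $\partial_j=\partial/\partial f^j$, and $\int\partial_ja\,d\mu=0$. Put $\K=\A^2$ and
$$h=\gamma^0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\gamma^1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad D=-i(\gamma^0\partial_0+\gamma^1\partial_1).$$
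Then A1--A3 hold, and $f^0$ is a time function. The identity required by A4 holds on $X\setminus\{0\}$ as on any manifold, and at $0$ by continuity.

By A4, the elements of $\D_\B$ are first-order operators in the $\partial_j$. They include $-i\gamma^0\partial_j$. The topology of A5 is thus given by the norms $\|\partial^\alpha\psi\|$. Each closed quadrant of $X$ is mapped by $f$ onto a half-plane, where the Sobolev inequality holds. So a Cauchy sequence converges uniformly with all its derivatives $\partial^\alpha$. The even part of the limit is a smooth function of $f$. The odd part is smooth off $0$, and all its derivatives tend to zero at $0$. The limit thus belongs to $\K$, which proves A5.

The fundamental symmetry $\gamma^0$ turns $D$ into $\gamma^0D=-i\,{\rm diag}(\partial_0+\partial_1,\partial_0-\partial_1)$. The flow of $\partial_0\pm\partial_1$ is complete on the complement of the null set $\{f^0=\pm f^1\}$, and it defines a unitary group. The test functions on this complement form a dense invariant subspace, hence a core for the generator \cite[theorem VIII.10]{RS}. So the symmetric operator $\gamma^0D$ is essentially self-adjoint on $\K$. This means that $D$ is essentially Krein self-adjoint.

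If $(\B,D)$ came from a Dirac spacetime, $df^0$ and $df^1$ would be a basis of $T_0^*X$, and $f$ would be injective near $0$. But $f(z)=f(-z)$.}
\end{demo}

\section{Conclusion and Outlook}
Lorentzian manifolds can be recognized from an algebra, an indefinite inner product space and a Dirac operator, without passing through Riemannian geometry. The configuration space of the background provides the smooth spinors and an integrable frame. The time-slice property turns this frame into a chart, and its global form is equivalent to global hyperbolicity.

Our theorems concern the axioms stated in this paper. We make no claim about the lists of \cite{Str}, \cite{PS} or \cite{FE}, which contain conditions on an auxiliary elliptic operator. The method is also specific to Lorentz signature. The construction of the frame only needs a non-degenerate metric, but the mollifiers come from the energy inequality, and we know no substitute for it when there are several time dimensions.

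A natural next step is the almost-commutative case. Since the rank of $S$ is arbitrary, theorem \ref{main} can be applied to a central subalgebra, as Connes' theorem is in \cite{Cac}. It would be more interesting still to formulate the time-slice property for algebras with a small center, where it could serve as a definition of global hyperbolicity.

\appendix
\section{Index of notations}
\begin{tabular}{lll}
$\hat\A$ & multipliers of $\A$ & section 2.1\\
$\A_Y$, $\K_Y$ & elements supported in $Y$ & section 2.3\\
$\D_\B$ & configuration space & section 2.1\\
$D_{V,\omega}$ & Dirac operator attached to a vector field & section 3.3\\
$f^j$, $\partial_j$, $\gamma^j$ & coordinates, frame and gamma matrices & section 3.3\\
$\gamma(a)$ & the 1-form $i[D,a]$ & section 2.1\\
$G_\lambda^\pm$ & weighted retarded and advanced solutions & section 4.1\\
$J_\lambda$, $J_\lambda^*$ & mollifiers & section 4.3\\
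$\Phi_s$ & local action of $\RR^n$ & section 5.2\\
$\Box$, $\Box^\pm_\lambda$ & normalized wave operator and its conjugates & section 4.1\\
$\|.\|_k$, $\|.\|_{k,\pm}$ & Sobolev norms and their truncations & sections 3.3, 4.2
\end{tabular}

\end{document}
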